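\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\homeo}{\mathrm{Homeo}^{+}}
\newcommand{\Susp}{\Sigma_{T}X}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The Mapping Class Group of a Finitely Branching Minimal Subshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mapping class group $\M(T)$ of a subshift $(X,T)$ consists of its self-flow equivalences up to isotopy. Schmieding and Yang proved that for a primitive aperiodic substitution this group maps onto $\Z$ with finite kernel, and they identified the kernel for substitutions of type CR. We give a short, elementary proof of their theorem. The main observation is that a flow equivalence fixing a leaf shifts a certain nested sequence of cylinder sets by a constant number of steps, and that this number determines its mapping class. The same observation shows that $\M(T)$ is virtually cyclic for every minimal subshift of non-superlinear complexity, with no hypothesis on infinitesimals.
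\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,T)$ be an infinite minimal subshift and let $\Susp$ be its suspension. The orbits of the suspension flow are called leaves. We write $\homeo\Susp$ for the group of homeomorphisms that send leaves onto leaves and preserve their direction. The mapping class group $\M(T)$ is the quotient of $\homeo\Susp$ by the maps isotopic to the identity.

Boyle and Chuysurichay \cite{BC} showed that $\M(T)$, which is defined in the same way for any subshift, is very large for nontrivial irreducible shifts of finite type. They asked whether low complexity constrains it, as it constrains the automorphism group $\Aut(T)$ \cite{CK,CQY,DDMP}. Schmieding and Yang \cite{SY} gave an affirmative answer in two settings. The aim of this paper is a simpler proof of their main theorem, which is the following.

\begin{theorem}[Theorems \ref{thm:sub} and \ref{thm:CR} below]\label{thm:A}
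Let $\xi$ be a primitive aperiodic substitution, with subshift $(X_\xi,\sigma_\xi)$. There are a finite group $\F$ and an exact sequence
\[
1\to\F\to\M(\sigma_\xi)\to\Z\to1.
\]
When $\xi$ has type CR (Definition \ref{def:CR}), $\F\cong\Aut(\sigma_\xi)/\langle\sigma_\xi\rangle$.
\end{theorem}

The proof in \cite{SY} treats the two ends of the sequence separately. Finiteness of $\F$ rests on Kwapisz's ironing procedure \cite{Kw} and on a result of Aliste-Prieto and Petite \cite{AP} about the topology of $\homeo\Susp$. That the quotient is cyclic rests on the $S$-unit theorem, the classification of self-induced subshifts \cite{DOP}, and the rigidity theorem of Barge and Swanson \cite{BS}. Our proof uses none of these, and it does not use the ordered group of coinvariants. It quotes only the usual criterion for isotopy and three classical facts about substitutions: linear complexity, unique ergodicity and recognizability.

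The argument also covers the second setting of \cite{SY}. Let $P_X(n)$ count the words of length $n$ occurring in $X$.

\begin{theorem}[Theorem \ref{thm:linear} below]\label{thm:B}
If $(X,T)$ is an infinite minimal subshift with $\liminf_n P_X(n)/n<\infty$, then $\M(T)$ has a cyclic subgroup of finite index.
\end{theorem}

In \cite{SY} this group is shown to be virtually abelian under the additional assumption that the coinvariants contain no nonzero infinitesimals. To our knowledge Theorem \ref{thm:B} is new.

Here is the idea behind both theorems. There are finitely many asymptotic leaves, so the stabilizer of one of them has finite index in $\M(T)$. Take a suitable point $x$ on that leaf, and let $W_n$ be the cylinder set of the word $x_0\cdots x_{n-1}$. As $n$ grows, $W_n$ stays constant for long stretches. A flow equivalence fixing $x$ is given by a local rule, so it maps each $W_n$ to some $W_m$ up to a bounded error in $m$. In the middle of a long stretch the error has no effect. The map therefore permutes the sets belonging to long stretches, and since these are nested it shifts them by an integer $d$. If $d=0$, it induces an automorphism of a minimal return system with a fixed point, and so it is trivial. Thus the stabilizer embeds in $\Z$.

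Several ingredients come from earlier work. The action on asymptotic leaves is used in \cite{BD,DDMP,SY}. Flow codes go back to Parry and Sullivan \cite{PS}, and their description by local rules is in \cite{BCE,BC}; see also \cite{ST}. Inducing on the cylinders of the prefixes of one sequence is Durand's method of derived sequences \cite{Du}. For type CR we conjugate by powers of the substitution, as do \cite{Kw,SY}, but we replace their compactness argument by a geometric series of the kind familiar from hyperbolic dynamics \cite{Fr}. The new step is the shift $d$.

Section \ref{sec:background} contains background, and Section \ref{sec:stabilizer} determines the stabilizer of a leaf. Theorem \ref{thm:A} is proved in Section \ref{sec:sub} and Theorem \ref{thm:B} in Section \ref{sec:linear}.

\section{The mapping class group of a minimal subshift}\label{sec:background}

Throughout, $X\subset\mathcal A^{\Z}$ is an infinite minimal subshift and $(Tx)_n=x_{n+1}$. In particular $X$ has no isolated points, and no point of $X$ has an eventually periodic left or right tail. The suspension $\Susp$ is the quotient of $X\times\R$ by $(x,t+1)\sim(Tx,t)$. We write its flow as $z\mapsto z+t$ and identify $X$ with the image of $X\times\{0\}$, so that $x+1=Tx$. The flow is free and minimal. Let $\pi\colon\Susp\to\R/\Z$ be the height, given by $\pi(x+t)=t$ for $x\in X$.

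Each $f\in\homeo\Susp$ has a cocycle $\alpha_f$, defined by
\[
f(z+t)=f(z)+\alpha_f(z,t).
\]
The function $\alpha_f(z,\cdot)$ is an increasing bijection of $\R$. It is therefore the continuous lift, starting at $0$, of the path $t\mapsto\pi(f(z+t))-\pi(f(z))$. By homotopy lifting, $\alpha_f$ is jointly continuous.

We use the standard criterion for isotopy \cite[Theorem 3.1]{BCE}: maps $f,g\in\homeo\Susp$ are isotopic if and only if
\begin{equation}\label{eq:isotopy}
g(z)=f(z)+\eta(z)\quad\text{for some continuous }\eta\colon\Susp\to\R.
\end{equation}
In particular $\M(T)$ acts on the set of leaves, and following $f$ by a translation does not change its class $[f]$.

\subsection{Flow codes}

For a nonempty clopen set $C\subset X$, let $r_C$ be the first return time and $T_C$ the first return map. The function $r_C$ is locally constant, and $(C,T_C)$ is minimal. A \emph{flow code} is a conjugacy $\phi\colon(C,T_C)\to(D,T_D)$ between two such systems.

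A flow code is given by a local rule. For $y\in C$ let $w(y)$ be the word $\phi(y)_{[0,r_D(\phi y))}$. Then
\begin{equation}\label{eq:words}
\phi(y)_{[0,\infty)}=w(y)\,w(T_Cy)\,w(T_C^2y)\cdots.
\end{equation}
By compactness there is an integer $c\ge1$ such that, for $y\in X$, the word $y_{[-c,c]}$ determines whether $y\in C$ and, if so, determines $w(y)$. We call $c$ a \emph{radius} of $\phi$.

Suppose that $f\in\homeo\Susp$ and that both $x$ and $f(x)$ lie in $X$. For $y\in X$ near $x$ we can write uniquely
\[
f(y)=\phi_f(y)+e(y),\qquad \phi_f(y)\in X,\quad |e(y)|<\tfrac12.
\]
The maps $\phi_f$ and $e$ are continuous, and $e(x)=0$. The next lemma is a local form of the Parry--Sullivan argument.

\begin{lemma}\label{lem:codes}
In this situation the following hold.
\begin{enumerate}
\item If $g\in\homeo\Susp$ and $g(f(x))\in X$, then $\phi_{gf}=\phi_g\phi_f$ near $x$.
\item The restriction of $\phi_f$ to any small enough clopen neighborhood $C$ of $x$ is a flow code.
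\item If $f(x)=x$, then $[f]=1$ if and only if $\phi_f$ is the identity near $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The point $gf(y)$ is obtained from $\phi_g\phi_f(y)$ by flowing for a time that is continuous in $y$ and vanishes at $y=x$.

(2) By (1), $\phi_f$ and $\phi_{f^{-1}}$ are inverse to each other near $x$ and $f(x)$. So $\phi_f$ maps a small clopen neighborhood $C$ homeomorphically onto a clopen set $D$. For each leaf $\ell$ it maps $C\cap\ell$ bijectively onto $D\cap f(\ell)$. This bijection is increasing, because $f$ is increasing along leaves and rounding to the nearest point of $X$ is monotone. Hence $\phi_fT_C=T_D\phi_f$.

(3) If $f(z)=z+\eta(z)$ with $\eta$ continuous, then $\eta(x)=0$, so $\phi_f$ is the identity near $x$. Conversely, let $\phi_f$ be the identity on a clopen neighborhood $C$ of $x$. Every leaf meets $C$, so $f(z)=z+\eta(z)$ for a unique function $\eta$, and
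\[
\eta(y+t)=e(y)+\alpha_f(y,t)-t\qquad(y\in C,\ t\in\R).
\]
The map $(y,t)\mapsto y+t$ from $C\times\R$ to $\Susp$ is open and onto, so $\eta$ is continuous.
\end{proof}

\subsection{Asymptotic leaves}

A point $x\in X$ is \emph{left branching} if some $y\in X$ has $y_0\ne x_0$ and $y_n=x_n$ for all $n>0$. It is \emph{right branching} if the same holds with $n<0$ in place of $n>0$. We call $(X,T)$ \emph{finitely branching} if it has finitely many points of either kind.

A leaf is \emph{asymptotic} if it contains a left branching point. Equivalently, it contains a point of $X$ that agrees with a different point of $X$ on a right half-line. The next two lemmas are known (see \cite[Section 2.2]{SY} and \cite[Lemma 3.2]{DDMP}), and we include their proofs.

\begin{lemma}\label{lem:asymptotic}
Asymptotic leaves exist, and $\M(T)$ permutes them.
\end{lemma}

\begin{proof}
Since $X$ is infinite, $P_X(n+1)>P_X(n)$ for every $n$. So there are pairs of points that agree on $[1,n]$ and differ at $0$, and a limit of such pairs gives a left branching point.

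Let $\ell$ be asymptotic and let $f\in\homeo\Susp$. After following $f$ by a translation, Lemma \ref{lem:codes} gives a flow code $\phi_f$, with domain $C$ and radius $c$. Take $y\in\ell\cap X$ and $y'\ne y$ agreeing on a right half-line. Shifting both forward, we may assume that they agree on $[-c,\infty)$ and lie in $C$. By \eqref{eq:words}, the distinct points $\phi_f(y)$ and $\phi_f(y')$ agree on $[0,\infty)$. The first lies on $f(\ell)$, so $f(\ell)$ is asymptotic.
\end{proof}

\begin{lemma}\label{lem:finite}
If $\liminf_nP_X(n)/n<\infty$, then $(X,T)$ is finitely branching.
\end{lemma}

\begin{proof}
There is a $K$ such that $P_X(n+1)-P_X(n)\le K$ for infinitely many $n$. For these $n$, at most $K$ words of length $n$ extend to the left in more than one way. Hence the set $E$ of rays $x_{[1,\infty)}$, with $x$ left branching, has at most $K$ elements.

Now extend a ray of $E$ to a point of $X$, one letter at a time from right to left. There is a choice of letter only when the current ray lies in $E$. The right tails of a point are pairwise distinct, so this happens at most $K$ times. Thus there are at most $K|\mathcal A|^K$ left branching points. The argument for right branching points is symmetric.
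\end{proof}

\section{The stabilizer of a leaf}\label{sec:stabilizer}

This section proves the result on which the rest of the paper depends.

\begin{theorem}\label{thm:stabilizer}
Let $(X,T)$ be finitely branching. Then the stabilizer in $\M(T)$ of any leaf embeds in $\Z$. Consequently $\M(T)$ has a cyclic subgroup of finite index.
\end{theorem}

Fix a leaf $\ell$. Choose $x\in\ell\cap X$ such that $T^nx$ is not left branching for any $n<0$, and put
\[
W_n=\{y\in X: y_{[0,n)}=x_{[0,n)}\}\qquad(n\ge0).
\]
If a point $y\ne x$ agreed with $x$ on $[0,\infty)$, the last coordinate $n<0$ at which they differ would make $T^nx$ left branching. So the clopen sets $W_n$ decrease to $\{x\}$, and they form a neighborhood basis at $x$.

There are finitely many right branching points and no periodic points. We can therefore fix $L\ge1$ such that $z$ and $T^qz$ are never both right branching when $q>L$. Call a set $U$ \emph{stable} if $U=W_n=W_{n+L}$ for some $n$.

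\begin{lemma}\label{lem:stable}
The stable sets form an infinite sequence $U_1\supsetneq U_2\supsetneq\cdots$. The length of the interval $\{n: W_n=U_i\}$ tends to infinity with $i$.
\end{lemma}

\begin{proof}
Let $J=\{n: W_n\ne W_{n+1}\}$, the set of places where some point of $X$ first departs from $x_{[0,\infty)}$. It is infinite because $x$ is not isolated. We claim that
\begin{equation}\label{eq:gaps}
\text{for each $q>L$, only finitely many $n\in J$ have $n+q\in J$.}
\end{equation}
Otherwise, let $z$ be a limit point of $T^nx$ as $n\to\infty$ through such values. For each of these $n$, choose a point that first departs from $x_{[0,\infty)}$ at $n$ and one that does so at $n+q$. Apply $T^n$ and pass to limits along a subsequence. We obtain a point that agrees with $z$ on $(-\infty,0)$ but not at $0$, and one that agrees with $z$ on $(-\infty,q)$ but not at $q$. So $z$ and $T^qz$ are right branching, contrary to the choice of $L$.

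Apart possibly from $W_0$, the stable sets are the sets $W_{a+1}=\dots=W_b$, where $a<b$ are consecutive elements of $J$ with $b-a>L$. If there were only finitely many such gaps, every large $n\in J$ would have $n+q\in J$ for some $L<q\le2L$, contradicting \eqref{eq:gaps}. So there are infinitely many. By \eqref{eq:gaps} again, each value of $b-a$ greater than $L$ occurs only finitely often.
\end{proof}

\begin{lemma}\label{lem:shift}
If $f\in\homeo\Susp$ fixes $x$, there is an integer $d(f)$ such that
\[
\phi_f(U_i)=U_{i+d(f)}\quad\text{for all large }i.
\]
\end{lemma}

\begin{proof}
Restrict $\phi_f$ to a flow code $\phi\colon C\to D$, so that $\phi(x)=x$. Let $c$ be a radius of both $\phi$ and $\phi^{-1}$. Let $0=s_0<s_1<\cdots$ be the times at which $x$ visits $C$, and $0=t_0<t_1<\cdots$ the times at which it visits $D$.

Let $k$ be large and let $y\in W_{s_{k+c}}$. Then $y$ agrees with $x$ on $[-c,0)$, because the $W_n$ form a neighborhood basis. It also agrees with $x$ on $[0,s_k+c)$, because $s_{k+c}\ge s_k+c$. So the first $k$ words in \eqref{eq:words} are the same for $y$ as for $x$, and they spell $x_{[0,t_k)}$. The same reasoning applies to $\phi^{-1}$. Hence, for all large $k$,
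\begin{equation}\label{eq:sandwich}
\phi(W_{s_{k+c}})\subset W_{t_k}\qquad\text{and}\qquad W_{t_{k+c}}\subset\phi(W_{s_k}).
\end{equation}

The gaps $s_{k+1}-s_k$ are bounded. By Lemma \ref{lem:stable}, for every large $i$ there is therefore a large $k$ with $U_i=W_{s_k}=W_{s_{k+2c+L}}$. Now \eqref{eq:sandwich} gives
\[
\phi(U_i)\subset W_{t_{k+c+L}}\subset W_{t_{k+c}+L}\subset W_{t_{k+c}}\subset\phi(U_i).
\]
These sets are all equal, so $\phi(U_i)$ is stable. By symmetry, $\phi^{-1}(U_i)$ is also stable for large $i$. Since $\phi$ preserves inclusions, it induces an increasing bijection between two cofinite sets of indices $i$. Such a bijection is eventually a translation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stabilizer}]
Let $G$ be the group of $f\in\homeo\Susp$ that fix $x$. Any map preserving $\ell$ can be followed by a translation so as to fix $x$. Thus the image of $G$ in $\M(T)$ is the stabilizer of $\ell$. By Lemma \ref{lem:codes}(1), $d\colon G\to\Z$ is a homomorphism.

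Suppose $d(f)=0$. For large $i$, the map $\phi_f$ is an automorphism of $(U_i,T_{U_i})$ that fixes $x$. It then fixes the dense orbit of $x$ pointwise, so it is the identity on $U_i$, and $[f]=1$ by Lemma \ref{lem:codes}(3). Conversely, $[f]=1$ implies $d(f)=0$ by the same lemma. So $d$ embeds the stabilizer of $\ell$ in $\Z$.

Finally, take $\ell$ to be asymptotic. Its orbit under $\M(T)$ is finite by Lemma \ref{lem:asymptotic}, so its stabilizer has finite index.
\end{proof}

\section{The mapping class group of a substitution system}\label{sec:sub}

In this section $\xi$ is a primitive aperiodic substitution and $(X,T)=(X_\xi,\sigma_\xi)$. We use three classical facts; see \cite{Qu} for the first two and \cite{Mo1,Mo2} for the third.
\begin{itemize}
\item[(S1)] $P_X(n)=O(n)$.
\item[(S2)] $(X,T)$ has a unique invariant probability measure $\mu$.
\item[(S3)] Every point of $X$ can be written in exactly one way as $T^k\xi(x)$ with $x\in X$ and $0\le k<|\xi(x_0)|$.
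\end{itemize}

Let $f\in\homeo\Susp$. For $x\in X$ we have $\alpha_f(x,n)=\sum_{j=0}^{n-1}\alpha_f(T^jx,1)$, and $\alpha_f$ is bounded on $\Susp\times[-1,1]$. So (S2) implies that, uniformly in $z\in\Susp$,
\begin{equation}\label{eq:R}
\lim_{t\to\infty}\frac{\alpha_f(z,t)}{t}=R(f),\qquad\text{where}\quad R(f)=\int_X\alpha_f(x,1)\,d\mu(x)>0.
\end{equation}
The identity $\alpha_{gf}(z,t)=\alpha_g(f(z),\alpha_f(z,t))$ gives $R(gf)=R(g)R(f)$. If $f$ and $g$ are related by \eqref{eq:isotopy}, then
\begin{equation}\label{eq:cohom}
\alpha_g(z,t)=\alpha_f(z,t)+\eta(z+t)-\eta(z),
\end{equation}
so $R(g)=R(f)$. Thus $R$ defines a homomorphism $\M(T)\to\R_{>0}$. It is the mean winding rate of $\pi\circ f$ along leaves, which is the map called $R_\mu$ in \cite{SY}. Put $\F=\ker R$.

\begin{theorem}\label{thm:sub}
The group $\F$ is finite, and the image of $R$ is infinite cyclic.
\end{theorem}

\begin{proof}
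By (S3), the formula
\[
\tilde\xi(x+t)=\xi(x)+t\,|\xi(x_0)|\qquad(x\in X,\ 0\le t\le1)
\]
defines an element of $\homeo\Susp$. By primitivity, some power $\xi^k$ sends every letter to a word of length at least $2$. Then $R(\tilde\xi^k)\ge2$, so the image of $R$ is infinite.

By (S1), Lemma \ref{lem:finite} and Theorem \ref{thm:stabilizer}, $\M(T)$ has a cyclic subgroup $H$ of finite index. The group $R(H)$ is infinite, so $R$ is injective on $H$, and hence $\F$ is finite. The image of $R$ is a torsion-free abelian group containing $R(H)\cong\Z$ with finite index, so it is isomorphic to $\Z$.
\end{proof}

We turn to the identification of $\F$. An automorphism $\psi\in\Aut(T)$ extends to the suspension by $x+t\mapsto\psi(x)+t$. This gives a homomorphism $\Psi\colon\Aut(T)\to\M(T)$.

Let $\lambda>1$ be the Perron--Frobenius eigenvalue of $\xi$. Let $(v_a)_{a\in\mathcal A}$ be a positive eigenvector, with the convention that $\lambda v_a=v_{b_1}+\dots+v_{b_m}$ when $\xi(a)=b_1\cdots b_m$. Let $\Omega_\xi$ be the suspension of $(X,T)$ under the roof function $x\mapsto v_{x_0}$. By (S3), $\xi_\Omega(x+t)=\xi(x)+\lambda t$ defines a homeomorphism of $\Omega_\xi$.

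\begin{definition}[\cite{SY}]\label{def:CR}
The substitution $\xi$ has \emph{type CR} if the flow on $\Omega_\xi$ is topologically conjugate to the suspension of $(X,T)$ under some constant roof $\kappa>0$, by a map that sends the leaf of each $x\in X$ to the leaf of $x$.
\end{definition}

The condition on leaves will not be needed.

\begin{theorem}\label{thm:CR}
If $\xi$ has type CR, then $\Psi$ induces an isomorphism from $\Aut(T)/\langle T\rangle$ onto $\F$.
\end{theorem}

\begin{proof}
The extension of $T$ is a translation, so $\Psi(T)=1$. If $\Psi(\psi)=1$, then $\psi$ preserves the orbit of a point. It agrees with a power of $T$ on that orbit, and hence everywhere. So $\ker\Psi=\langle T\rangle$. The extension of an automorphism has cocycle $\alpha(z,t)=t$, so the image of $\Psi$ lies in $\F$. It remains to show that every $[f]\in\F$ is in this image.

Transport $\xi_\Omega$ by the conjugacy of Definition \ref{def:CR}, and rescale the roof from $\kappa$ to $1$. This gives $\Xi\in\homeo\Susp$ with $\Xi(z+t)=\Xi(z)+\lambda t$. Since $\F$ is finite and normal, $[f]$ commutes with $[\Xi]^k$ for some $k\ge1$. Put $S=\Xi^k$ and $\Lambda=\lambda^k$. The map $S^{-1}fS$ is isotopic to $f$ and has cocycle $\Lambda^{-1}\alpha_f(Sz,\Lambda t)$. By \eqref{eq:cohom} there is a continuous $\eta$ with
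\[
\alpha_f(z,t)=\eta(z)-\eta(z+t)+\Lambda^{-1}\alpha_f(Sz,\Lambda t).
\]
Iterate this identity $n$ times, with $t>0$. The remainder $\Lambda^{-n}\alpha_f(S^nz,\Lambda^nt)$ tends to $R(f)t=t$ by \eqref{eq:R}. Therefore
\[
\alpha_f(z,t)=u(z)-u(z+t)+t,\qquad\text{where}\quad u=\sum_{j\ge0}\Lambda^{-j}\,\eta\circ S^j.
\]
The series converges uniformly, so $u$ is continuous.

It follows that $h(z)=f(z)+u(z)$ commutes with the flow. It is continuous and permutes the leaves just as $f$ does. So $h\in\homeo\Susp$, and $[h]=[f]$ by \eqref{eq:isotopy}. The function $\pi(h(z))-\pi(z)$ is continuous and invariant under the flow, hence constant. After adding a constant to $u$, we may assume that it vanishes. Then $h(X)=X$, and $h$ is the extension of the automorphism $h|_X$.
\end{proof}

Theorems \ref{thm:sub} and \ref{thm:CR} together prove Theorem \ref{thm:A}.

\section{The mapping class group of a subshift of linear complexity}\label{sec:linear}

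Section \ref{sec:stabilizer} used neither a substitution nor an invariant measure, so it applies directly here.

\begin{theorem}\label{thm:linear}
Let $(X,T)$ be an infinite minimal subshift with $\liminf_nP_X(n)/n<\infty$. Then $\M(T)$ has a cyclic subgroup whose index is at most the number of asymptotic leaves, which is finite.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:finite}, $(X,T)$ is finitely branching. By Theorem \ref{thm:stabilizer} and Lemma \ref{lem:asymptotic}, the stabilizer of an asymptotic leaf is such a subgroup.
\end{proof}

With one further citation we can say when the group is infinite. Durand, Ormes and Petite \cite[Theorem 14]{DOP} proved that if a minimal subshift is conjugate to its return system on a proper clopen subset, then it is conjugate to a primitive aperiodic substitution subshift.

\begin{corollary}
For a finitely branching minimal subshift $(X,T)$, the group $\M(T)$ is infinite if and only if $(X,T)$ is flow equivalent to a primitive aperiodic substitution subshift.
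\end{corollary}

\begin{proof}
Suppose $\M(T)$ is infinite. The stabilizer of an asymptotic leaf is then nontrivial, so in the notation of Section \ref{sec:stabilizer} some $f$ has $d(f)>0$. For large $i$, $\phi_f$ conjugates $(U_i,T_{U_i})$ to its return system on the proper clopen subset $U_{i+d(f)}$. The system $(U_i,T_{U_i})$ is conjugate to a subshift and is flow equivalent to $(X,T)$, so the cited theorem gives the conclusion. The converse follows from Theorem \ref{thm:sub}, since flow equivalent systems have isomorphic mapping class groups.
\end{proof}

\begin{remark}
Consider a minimal $\mathcal S$-adic subshift given by an everywhere growing directive sequence of finite alphabet rank. Espinoza and Maass \cite[proof of Theorem 1.3]{EM} show that it has only finitely many rays $x_{(-\infty,0)}$ with $x$ right branching. The class is closed under reversal, so the same holds on the other side. By the second paragraph of the proof of Lemma \ref{lem:finite}, these subshifts are finitely branching. Their mapping class groups are therefore virtually cyclic as well.
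\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} J. Aliste-Prieto and S. Petite, \emph{On the simplicity of homeomorphism groups of a tilable lamination}, Monatsh. Math. 181 (2016), 285--300.

\bibitem{BD} M. Barge and B. Diamond, \emph{A complete invariant for the topology of one-dimensional substitution tiling spaces}, Ergodic Theory Dynam. Systems 21 (2001), 1333--1358.

\bibitem{BS} M. Barge and R. Swanson, \emph{Rigidity in one-dimensional tiling spaces}, Topology Appl. 154 (2007), 3095--3099.

\bibitem{BCE} M. Boyle, T. M. Carlsen and S. Eilers, \emph{Flow equivalence and isotopy for subshifts}, Dyn. Syst. 32 (2017), 305--325, together with its corrigendum; arXiv:1511.03478.

\bibitem{BC} M. Boyle and S. Chuysurichay, \emph{The mapping class group of a shift of finite type}, J. Mod. Dyn. 13 (2018), 115--145.

\bibitem{CQY} E. Coven, A. Quas and R. Yassawi, \emph{Computing automorphism groups of shifts using atypical equivalence classes}, Discrete Anal. 2016:3.

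\bibitem{CK} V. Cyr and B. Kra, \emph{The automorphism group of a shift of linear growth: beyond transitivity}, Forum Math. Sigma 3 (2015), e5.

\bibitem{DDMP} S. Donoso, F. Durand, A. Maass and S. Petite, \emph{On automorphism groups of low complexity subshifts}, Ergodic Theory Dynam. Systems 36 (2016), 64--95.

\bibitem{Du} F. Durand, \emph{A characterization of substitutive sequences using return words}, Discrete Math. 179 (1998), 89--101.

\bibitem{DOP} F. Durand, N. Ormes and S. Petite, \emph{Self-induced systems}, J. Anal. Math. 135 (2018), 725--756.

\bibitem{EM} B. Espinoza and A. Maass, \emph{On the automorphism group of minimal $\mathcal S$-adic subshifts of finite alphabet rank}, Ergodic Theory Dynam. Systems 42 (2022); arXiv:2008.05996.

\bibitem{Fr} J. Franks, \emph{Anosov diffeomorphisms}, in: Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem{Kw} J. Kwapisz, \emph{Rigidity and mapping class group for abstract tiling spaces}, Ergodic Theory Dynam. Systems 31 (2011), 1745--1783.

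\bibitem{Mo1} B. Moss\'e, \emph{Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution}, Theoret. Comput. Sci. 99 (1992), 327--334.

\bibitem{Mo2} B. Moss\'e, \emph{Reconnaissabilit\'e des substitutions et complexit\'e des suites automatiques}, Bull. Soc. Math. France 124 (1996), 329--346.

\bibitem{PS} W. Parry and D. Sullivan, \emph{A topological invariant of flows on $1$-dimensional spaces}, Topology 14 (1975), 297--299.

\bibitem{Qu} M. Queff\'elec, \emph{Substitution Dynamical Systems: Spectral Analysis}, 2nd ed., Lecture Notes in Math. 1294, Springer, 2010.

\bibitem{ST} V. Salo and I. T\"orm\"a, \emph{Block maps between primitive uniform and Pisot substitutions}, Ergodic Theory Dynam. Systems 35 (2015), 2292--2310.

\bibitem{SY} S. Schmieding and K. Yang, \emph{The mapping class group of a minimal subshift}, Colloq. Math. 163 (2021), 233--265. Our references are to the version arXiv:1810.08847.

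\end{thebibliography}

\end{document}
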